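# A short proof of the quadratic Widom formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helling, Leschke and Spitzer proved Widom's two-term asymptotic formula for the trace of the square of a truncated pseudodifferential operator. We give a short, self-contained proof of their theorem, for arbitrary smooth complex symbols $\alpha(x,p)$. It uses the divergence theorem, Plancherel's theorem, Fourier series, and the Fourier transforms of $e^{-|s|}$ and of the Gaussian. It also improves the remainder from $o(R^{d-1}\ln R)$ to the optimal $O(R^{d-1})$.

## 1. Introduction

Let $d\ge2$, and let $\Omega,\Gamma\subset\mathbb R^d$ be compact $d$-dimensional manifolds with $C^2$ boundary. Write $n$ for the outward unit normal and $\sigma$ for surface measure. For a complex function $\alpha$ that is smooth near $\Omega\times\Gamma$, let $A_R(\alpha)$ be the operator on $L^2(\Omega)$ with kernel

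$$
\Big(\frac R{2\pi}\Big)^d\int_\Gamma e^{iR(x-y)\cdot p}\,\alpha(x,p)\,dp .
$$

The kernel is bounded, so $A_R(\alpha)$ is Hilbert–Schmidt. For two such symbols, define $E_R(\alpha,\beta)$ by

$$
\begin{aligned}
\operatorname{tr}A_R(\alpha)A_R(\beta)
={}&\Big(\frac R{2\pi}\Big)^d\int_{\Omega\times\Gamma}\alpha\beta\,dx\,dp\\
&-\frac{\ln R}{4\pi^2}\Big(\frac R{2\pi}\Big)^{d-1}
\int_{\partial\Omega\times\partial\Gamma}\alpha\beta\,|n_x\cdot n_p|\,d\sigma(x)\,d\sigma(p)
+E_R(\alpha,\beta).
\end{aligned}\tag{1}
$$

**Theorem 1.** *As $R\to\infty$, $\;E_R(\alpha,\beta)=O(R^{d-1})$.*

The main theorem of Helling, Leschke and Spitzer [10] states that $E_R(\alpha,\alpha)=o(R^{d-1}\ln R)$ when both boundaries are $C^\infty$. Theorem 1 contains it.

The order $R^{d-1}$ cannot be improved in general. For $\alpha=\beta=1$, the data $(2\Omega,R)$ and $(\Omega,2R)$ give the same trace and the same volume term. Their logarithmic terms differ by a nonzero multiple of $R^{d-1}$.

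### Previous results

Widom [17] conjectured a two-term formula for traces of general functions of $A_R(\alpha)$. For intervals in dimension one and $\alpha=1$, Landau and Widom [12] had proved it for all powers, with remainder $O(1)$. Gioev [8] obtained bounds of the correct order in higher dimensions. Gioev and Klich [9] announced the quadratic case for $\alpha=1$ and connected it with entanglement entropy.

The proof in [10] applies stationary phase twice. It also uses Sard's theorem for the Gauss map, a decomposition of $\Omega-\Omega$ into cones, and Roccaforte's volume expansion [15]. Sobolev [16] proved the full conjecture by pseudodifferential methods, and later extended it to piecewise smooth domains. Deleporte and Lambert [4] proved an analogue of the quadratic formula for Schrödinger operators by semiclassical analysis.

Two recent results concern rough sets.

- Fournais, Larsen, Seiringer and Solovej [6] obtained the formula for all polynomials in $A_R(1)$, for sets of finite measure and finite perimeter, with remainder $o(R^{d-1}\ln R)$. I know this work only through the statement in [11] and through [13], which describes it as a result on momentum multipliers. I have therefore not compared its proof with the one below.
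- Antezana, Levi, Marzo and Ortega-Cerdà [1], building on Beretti and Gennaioli [2], found the logarithmic asymptotics of radially weighted integrals of $|\widehat u|^2$ for bounded $u\in BV$. This gives the quadratic formula when $\alpha=1$ and one of the two sets is a ball.

### What is new

The main contribution is the proof. For product symbols, the trace is the integral of an overlap function $F$ of $\Omega$ against the Fourier transform of an overlap function $G$ of $\Gamma$. The hard work in [10] is to find the pointwise asymptotics of this Fourier transform and then integrate them.

We avoid both tasks. The singularity of $F$ at the origin is a superposition of the functions $|u\cdot n_x|$. We replace each of them by $1-e^{-|u\cdot n_x|}$, which is an explicit superposition of plane waves. Integrating a plane wave against the Fourier transform of $G$ returns a value of $G$. The logarithm is then just

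$$\int_{-R}^R\frac{|t|\,dt}{1+t^2}=\ln(1+R^2).$$

No stationary phase, pseudodifferential calculus, multiscale decomposition or Tauberian argument is needed. Points where the curvature vanishes, or where $n_x\cdot n_p=0$, need no separate treatment. The proof also gives the remainder $O(R^{d-1})$, which I have not seen stated in this generality.

Several ingredients are classical. The expansion in Step 1 is of the type found in [15], [10, Appendix B] and [7]; we prove it directly from the divergence theorem. The estimate in Step 2(d) is a form of the truncation inequality for characteristic functions in probability. The use of Plancherel's theorem to turn translation estimates into averaged Fourier estimates appears in, for example, [1, 3, 5, 8].

Section 2 is the entire proof of Theorem 1, and it uses none of the works cited. Section 3 is an optional extension to sets of finite perimeter.

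## 2. Proof of Theorem 1

Let $R\ge2$. For $f\in C^2(\mathbb R^d)$, put $\|f\|=\max_{|\kappa|\le2}\sup|\partial^\kappa f|$. In Steps 1 and 2, all constants, including those in $O(\cdot)$, depend only on the sets.

### Step 1. The overlap function

**Lemma.** *Let $K$ be $\Omega$ or $\Gamma$, let $\|f_1\|,\|f_2\|\le1$, and define the overlap function of $(K,f_1,f_2)$ by*

$$F(u)=\int_{\mathbb R^d}(\chi_Kf_1)(x+u)\,(\chi_Kf_2)(x)\,dx .$$

*There is an $\ell\in\mathbb C^d$ with $|\ell|\le C$ such that, for all $u\in\mathbb R^d$,*

$$
F(u)=F(0)+\ell\cdot u-\frac12\int_{\partial K}f_1f_2\,|u\cdot n|\,d\sigma+O(|u|^2).\tag{2}
$$

*Since $|F|\le|K|$, it follows that*

$$|F(u)-F(0)|\le C\min(1,|u|).\tag{3}$$

*Proof.* Fix $u$. For $h\in C_c^1(\mathbb R^d)$, the fundamental theorem of calculus and the divergence theorem give

$$
\int_Kh(x+u)\,dx=\int_Kh(x)\,dx+\int_0^1\!\!\int_{\partial K}h(x+tu)\,(u\cdot n_x)\,d\sigma(x)\,dt.\tag{4}
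$$

Each side is the integral of $h$ against a finite signed Borel measure. These measures agree on $C_c^1$, so they are equal. Hence (4) holds for every bounded Borel function $h$.

Take $h(x)=\chi_K(x)f_1(x)f_2(x-u)$. The left side of (4) is $F(u)$. Taylor expansion of $f_1$ and $f_2$ on the right gives

$$
F(u)=F(0)-u\cdot\!\int_Kf_1\nabla f_2\,dx
+\int_0^1\!\!\int_{\partial K}(f_1f_2)(x)\,\chi_K(x+tu)\,(u\cdot n_x)\,d\sigma\,dt+O(|u|^2).\tag{5}
$$

Write $K=\{\rho\le0\}$, where $\rho$ is a $C^2$ defining function, constant near infinity, with $|\nabla\rho|\ge1$ on $\partial K$. By Taylor's theorem there is a constant $M$ such that, for $x\in\partial K$ and $0<t\le1$,

$$\Big|\,t^{-1}\rho(x+tu)-|\nabla\rho(x)|\,(u\cdot n_x)\Big|\le M|u|^2 .$$

So either $\rho(x+tu)$ has the sign of $u\cdot n_x$, or $|u\cdot n_x|\le M|u|^2$. In both cases,

$$\chi_K(x+tu)\,(u\cdot n_x)=\min(u\cdot n_x,0)+O(|u|^2).$$

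Insert this in (5) and use $\min(s,0)=(s-|s|)/2$. This gives (2), with

$$\ell=\frac12\int_{\partial K}f_1f_2\,n\,d\sigma-\int_Kf_1\nabla f_2\,dx.\qquad\square$$

### Step 2. Product symbols

Let $\alpha=f_1(x)g_1(p)$ and $\beta=f_2(x)g_2(p)$, where the four factors have finite norm. We show that

$$|E_R(\alpha,\beta)|\le CR^{d-1}\,\|f_1\|\,\|g_1\|\,\|f_2\|\,\|g_2\|.\tag{6}$$

By homogeneity we may assume that all four norms equal $1$. Let $F$ and $G$ be the overlap functions of $(\Omega,f_1,f_2)$ and $(\Gamma,g_1,g_2)$. Put

$$
\gamma_k(\xi)=\int_\Gamma g_k(p)e^{i\xi\cdot p}\,dp,\qquad
m(\xi)=(2\pi)^{-d}\gamma_1(\xi)\gamma_2(-\xi).
$$

By Plancherel's theorem, $m\in L^1$ and $\int e^{-iv\cdot\xi}m(\xi)\,d\xi=G(v)$. For a bounded continuous function $\varphi$ of the variable $u\in\mathbb R^d$, write

$$
\langle\varphi\rangle=\int\varphi(\xi/R)\,m(\xi)\,d\xi,
\qquad\text{so that}\qquad
\langle e^{-iw\cdot u}\rangle=G(w/R).\tag{7}
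$$

The integrability of $m$ justifies all interchanges of integrals below.

Hilbert–Schmidt operators $A,B$ with kernels $a,b$ satisfy $\operatorname{tr}AB=\iint a(x,y)b(y,x)\,dx\,dy$. Substituting $x=y+\xi/R$, we obtain

$$\operatorname{tr}A_R(\alpha)A_R(\beta)=\Big(\frac R{2\pi}\Big)^d\langle F\rangle.\tag{8}$$

Now replace the terms of (2) by bounded functions with the same first-order behaviour. That is, define $r$ by

$$
F(u)=F(0)+\sum_{j=1}^d\ell_j\sin u_j
-\frac12\int_{\partial\Omega}f_1f_2\,\big(1-e^{-|u\cdot n_x|}\big)\,d\sigma(x)+r(u).\tag{9}
$$

The function $r$ is bounded, because all the other terms are. By (2), it is $O(|u|^2)$. Hence

$$|r(u)|\le C\big(1-e^{-|u|^2/2}\big).\tag{10}$$

We apply $\langle\cdot\rangle$ to the four terms of (9).

**(a) The constant.** By (7), $\langle1\rangle=G(0)$.

**(b) The sines.** Let $e_j$ be the $j$-th coordinate vector. By (7), and (3) for $G$,

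$$\langle\sin u_j\rangle=\frac{G(-e_j/R)-G(e_j/R)}{2i}=O(1/R).$$

**(c) The boundary term.** Since $e^{-|s|}=\frac1\pi\int_{\mathbb R}\frac{e^{-its}}{1+t^2}\,dt$, formula (7) gives, for every unit vector $n$,

$$
\big\langle1-e^{-|u\cdot n|}\big\rangle=\frac1\pi\int_{\mathbb R}\frac{G(0)-G(tn/R)}{1+t^2}\,dt.\tag{11}
$$

The range $|t|>R$ contributes $O(1/R)$, because $G$ is bounded. On $|t|\le R$, insert the expansion (2) for $G$. Its linear term is odd in $t$ and integrates to zero. Its remainder $O(t^2/R^2)$ contributes $O(1/R)$. What is left is

$$\frac1{2\pi R}\int_{-R}^R\frac{|t|\,dt}{1+t^2}\;\int_{\partial\Gamma}g_1g_2\,|n\cdot n_p|\,d\sigma(p).$$

The $t$-integral equals $\ln(1+R^2)=2\ln R+O(1)$. Thus, uniformly in $n$,

$$
\big\langle1-e^{-|u\cdot n|}\big\rangle=\frac{\ln R}{\pi R}\int_{\partial\Gamma}g_1g_2\,|n\cdot n_p|\,d\sigma(p)+O(1/R).
$$

**(d) The remainder.** We have $|m|\le m_1+m_2$, where

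$$m_1(\xi)=(2\pi)^{-d}|\gamma_1(\xi)|^2,\qquad m_2(\xi)=(2\pi)^{-d}|\gamma_2(-\xi)|^2.$$

These are the functions $m$ belonging to the pairs $(g_1,\overline{g_1})$ and $(\overline{g_2},g_2)$. Let $G_1,G_2$ be the overlap functions of these pairs on $\Gamma$. Since $e^{-|u|^2/2}=(2\pi)^{-d/2}\int e^{-iw\cdot u}e^{-|w|^2/2}\,dw$, formulas (7) and (3) give

$$
\int\big(1-e^{-|\xi/R|^2/2}\big)\,m_k(\xi)\,d\xi
=(2\pi)^{-d/2}\int\big(G_k(0)-G_k(w/R)\big)\,e^{-|w|^2/2}\,dw=O(1/R).\tag{12}
$$

By (10), $\langle r\rangle=O(1/R)$.

Combining (a)–(d) in (9), we find

$$
\langle F\rangle=F(0)G(0)-\frac{\ln R}{2\pi R}\int_{\partial\Omega\times\partial\Gamma}\alpha\beta\,|n_x\cdot n_p|\,d\sigma(x)\,d\sigma(p)+O(1/R).
$$

Here $F(0)G(0)=\int_{\Omega\times\Gamma}\alpha\beta$. Multiplying by $(R/2\pi)^d$ and using (8) proves (6).

### Step 3. General symbols

Multiply $\alpha$ by a smooth cutoff that is compactly supported in its domain and equals $1$ near $\Omega\times\Gamma$. Expand the product in a Fourier series on a large cube containing its support in the interior. Do the same for $\beta$, on the same cube. For some $\omega>0$ we then have, on $\Omega\times\Gamma$,

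$$
\alpha=\sum_\nu a_\nu\phi_\nu,\qquad\beta=\sum_\nu b_\nu\phi_\nu,\qquad
\phi_\nu(x,p)=e^{i\omega\nu'\cdot x}\,e^{i\omega\nu''\cdot p},
$$

where $\nu=(\nu',\nu'')\in\mathbb Z^{2d}$. The coefficients decay faster than any power of $|\nu|$.

For fixed $R$, each term of (1) is bilinear in $(\alpha,\beta)$ and continuous under uniform convergence on $\Omega\times\Gamma$. For the trace, this follows from the kernel formula preceding (8). We may therefore apply (6) term by term:

$$
|E_R(\alpha,\beta)|\le CR^{d-1}\Big(\sum_\nu|a_\nu|(1+|\nu|)^4\Big)\Big(\sum_\nu|b_\nu|(1+|\nu|)^4\Big).
$$

Both sums converge. This proves Theorem 1. $\blacksquare$

## 3. Complement: sets of finite perimeter

The same argument gives the two-term formula for rough sets. For $\alpha=\beta=1$, this recovers the quadratic case of the result of [6] quoted above.

For a Borel set $K$ of finite measure and finite perimeter, let $\partial K$ now denote the reduced boundary. Let $n$ be the measure-theoretic outer normal and $\sigma=\mathcal H^{d-1}$. We use two standard theorems of De Giorgi [14, Theorems 15.5 and 15.9].

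1. We have $\sigma(\partial K)<\infty$, and $\int_K\nabla h\,dx=\int_{\partial K}h\,n\,d\sigma$ for all $h\in C^1_c(\mathbb R^d)$.
2. For each $x\in\partial K$, the functions $w\mapsto\chi_K(x+sw)$ converge in $L^1_{\rm loc}$ to $\mathbf 1_{\{w\cdot n_x<0\}}$ as $s\downarrow0$.

**Theorem 2.** *Let $\Omega,\Gamma$ be bounded Borel sets of finite perimeter, and let $\alpha,\beta$ be smooth near $\overline\Omega\times\overline\Gamma$. Then $E_R(\alpha,\beta)=o(R^{d-1}\ln R)$. For $\alpha=\beta=1$, "bounded" may be replaced by "of finite measure".*

*Proof.* We follow the three steps of Section 2.

*Step 1.* By the first fact, (4) and (5) still hold. Taking $h(x)=(\chi_Kf_1)(x+v)f_2(x-u)$ in (4) gives $|F(v+u)-F(v)|\le C|u|$. Thus $F$ is Lipschitz, and (3) holds.

Let $q(u)$ be the remainder in (2), with the same $\ell$. It is Lipschitz, and $q(0)=0$. By (5), for $|w|\le1$,

$$
\frac{|q(\varepsilon w)|}{\varepsilon}\le C\varepsilon+\int_0^1\!\!\int_{\partial K}\big|\chi_K(x+t\varepsilon w)-\mathbf 1_{\{w\cdot n_x<0\}}\big|\,d\sigma(x)\,dt .
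$$

By the second fact and dominated convergence, $q(\varepsilon w)/\varepsilon\to0$ in $L^1$ of the unit ball as $\varepsilon\downarrow0$. These functions have a common Lipschitz constant, so they converge uniformly. Hence $q(u)=o(|u|)$ as $u\to0$. For each $\delta>0$ we therefore have

$$|q(u)|\le\delta|u|+C_\delta|u|^2\qquad(u\in\mathbb R^d).\tag{13}$$

Here $C_\delta$, unlike $C$, may depend on the weight functions.

*Step 2.* Put $\psi(u)=\sum_{j=1}^d(1-e^{-|u_j|})$, so that $\min(1,|u|)\le C\psi(u)$. Formula (11) for $m_1$ and $m_2$, together with (3), gives

$$
\int\psi(\xi/R)\,|m(\xi)|\,d\xi\le C\int_{\mathbb R}\frac{\min(1,|t|/R)}{1+t^2}\,dt\le C\,\frac{\ln R}R.\tag{14}
$$

Parts (a) and (b) are unchanged. By (13), the error in (c) is at most $(C\delta\ln R+C_\delta)/R$. In (d), inequality (10) becomes

$$|r(u)|\le C\delta\,\psi(u)+C_\delta\big(1-e^{-|u|^2/2}\big),$$

so (12) and (14) give $|\langle r\rangle|\le(C\delta\ln R+C_\delta)/R$ as well. Letting $R\to\infty$ and then $\delta\to0$ proves the theorem for product symbols. So far we have used only that the sets have finite measure and finite perimeter, so this includes the last assertion.

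*Step 3.* By (3), $|F-F(0)|\le C\psi$. So (8) and (14) give (6) with $R^{d-1}\ln R$ in place of $R^{d-1}$. Dominated convergence therefore applies to the series

$$\frac{E_R(\alpha,\beta)}{R^{d-1}\ln R}=\sum_{\nu,\mu}a_\nu b_\mu\,\frac{E_R(\phi_\nu,\phi_\mu)}{R^{d-1}\ln R},$$

each term of which tends to zero. $\blacksquare$

## References

1. J. Antezana, M. Levi, J. Marzo, J. Ortega-Cerdà, *Functions of bounded variation and point processes*, arXiv:2606.08304.
2. T. Beretti, L. Gennaioli, *Fourier transform of BV functions and applications*, arXiv:2407.13347.
3. L. Brandolini, L. Colzani, G. Travaglini, *Average decay of Fourier transforms and integer points in polyhedra*, Ark. Mat. 35 (1997), 253–275.
4. A. Deleporte, G. Lambert, *Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions*, arXiv:2405.07796.
5. A. Figalli, D. Jerison, *How to recognize convexity of a set from its marginals*, arXiv:1502.06511.
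6. S. Fournais, M. D. Larsen, R. Seiringer, J. P. Solovej, work on Widom's formula (2026), as reported in the introductions of [11] and [13].
7. B. Galerne, *Computation of the perimeter of measurable sets via their covariogram. Applications to random sets*, Image Anal. Stereol. 30 (2011), 39–51.
8. D. Gioev, *Szegő limit theorem for operators with discontinuous symbols and applications to entanglement entropy*, Int. Math. Res. Not. 2006, Art. ID 95181.
9. D. Gioev, I. Klich, *Entanglement entropy of fermions in any dimension and the Widom conjecture*, Phys. Rev. Lett. 96 (2006), 100503.
10. R. Helling, H. Leschke, W. Spitzer, *A special case of a conjecture by Widom with implications to fermionic entanglement entropy*, Int. Math. Res. Not. 2011, 1451–1482; arXiv:0906.4946.
11. A. Kulikov, M. D. Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.
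12. H. J. Landau, H. Widom, *Eigenvalue distribution of time and frequency limiting*, J. Math. Anal. Appl. 77 (1980), 469–481.
13. P. Ma, D. Zheng, *Widom asymptotics for spatial compressions of Schrödinger spectral projections*, arXiv:2610.29076.
14. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
15. R. Roccaforte, *Asymptotic expansions of traces for certain convolution operators*, Trans. Amer. Math. Soc. 285 (1984), 581–602.
16. A. V. Sobolev, *Pseudo-differential operators with discontinuous symbols: Widom's conjecture*, Mem. Amer. Math. Soc. 222 (2013), no. 1043, arXiv:1004.2576; and *Wiener–Hopf operators in higher dimensions: the Widom conjecture for piece-wise smooth domains*, arXiv:1312.1835.
17. H. Widom, *On a class of integral operators with discontinuous symbol*, in: Toeplitz Centennial (Tel Aviv, 1981), Oper. Theory Adv. Appl. 4, Birkhäuser, 1982, 477–500.
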